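\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfF}{{\mathbf F}}
\newcommand{\bfM}{{\mathbf M}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\per}{{\mathrm{per}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Euler Maclaurin with a local remainder]
{Euler Maclaurin with a local remainder for a semi-rational polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}


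\begin{abstract}
We prove an Euler Maclaurin formula for every polytope with rational facet
directions. Its remainder is a sum of integrals, over the faces, of explicit
periodic functions times derivatives of a single order. This solves a problem
left open by Berline and Vergne. We also find the best exponential rate in the
estimate for the remainder, and the Sobolev spaces on which the expansion holds.
\end{abstract}

\maketitle

% -------------------------------------------------------------------------
\section{Introduction}
% -------------------------------------------------------------------------

Let $a<b$ be integers and let $f$ have $k\geq 1$ continuous derivatives on
$[a,b]$. The classical Euler Maclaurin formula reads
\begin{multline}\label{classical}
\tfrac12 f(a)+f(a+1)+\dots+f(b-1)+\tfrac12 f(b)\\
=\int_a^b f+\sum_{j=1}^{\lfloor k/2\rfloor}P_{2j}(0)\,f^{(2j-1)}\Big|_a^b
+(-1)^{k-1}\int_a^b P_k\,f^{(k)},
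\end{multline}
where $P_k(x)=B_k(\{x\})/k!$ is the periodic Bernoulli function. The last term
involves only the $k$th derivative, and only on the interval itself. Its kernel
is periodic, is the same for all intervals, and has size $(2\pi)^{-k}$. One would
like a formula with these features in every dimension.

We call a polytope in $\R^n$ \emph{semi-rational} if each of its facets is
parallel to a subspace spanned by lattice vectors. Integral polytopes and
rational polytopes are semi-rational, and so are all their translates and real
dilates. A semi-rational polytope need not be \emph{simple}: more than $n$ facets
may meet at a vertex.

Exact formulas for the sum of a polynomial over the lattice points of a polytope
were found by Khovanskii and Pukhlikov \cite{KP} in the regular case, and extended
by Cappell and Shaneson \cite{CS}, Guillemin \cite{Gu}, and Brion and Vergne
\cite{BrV}. Berline and Vergne \cite{BV1} obtained a \emph{local} formula for
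every rational polytope. It is a sum of integrals over the faces, and the
differential operator attached to a face depends only on the shape of the polytope
near that face.

Karshon, Sternberg and Weitsman \cite{KSW1,KSW2} proved a formula with remainder
for simple integral polytopes. At order $k$ it applies to compactly supported
functions of class $C^{nk}$. Its remainder is a sum of integrals over orthants,
which reach outside the polytope, and it contains derivatives of orders from $k$
to $nk$. The variants in \cite{AW,AG} have remainders of the same kind. Asymptotic
expansions of Riemann sums were then given by Guillemin and Sternberg \cite{GS}
for simple integral polytopes, by Tate \cite{Ta} for all integral polytopes, and
by Berline and Vergne \cite{BV2} for semi-rational polyhedra. In the introduction
to \cite{BV2}, Berline and Vergne leave open the problem of finding a closed
formula for the remainder in their local expansion, similar to the one in
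\eqref{classical}.

More recently, Brandolini, Colzani, Gariboldi, Gigante and Monguzzi \cite{BCGGM}
treated sums weighted by solid angles over dilates of integral simplices, and so,
by triangulation, of integral polytopes. They need only $k$ derivatives at order
$k$. Their terms are expressed in coordinates in which a simplex is standard, and
their remainder is bounded by a multiple of $(2^{n-2}/\pi+\delta)^k$ times the
supremum of the derivatives of orders $k-n+1,\dots,k$.

In this paper we solve the problem of Berline and Vergne. For every semi-rational
polytope $\Delta$, every $k\geq1$ and every $f$ of class $C^k$, we prove
(Theorem~\ref{main}) that
\begin{equation}\label{intro formula}
\sum_{x\in\Delta\cap\Z^n}f(x)
=\sum_F\sum_{j<k}\int_F\mu_{F,j}(\del)f+\sum_F\int_F Q_{F,k}(x,\del)f ,
\end{equation}
where $F$ runs over the faces. The $\mu_{F,j}(\del)$ are the homogeneous parts of
the Berline--Vergne operators (Proposition~\ref{BV}). The operator
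$Q_{F,k}(x,\del)$ is homogeneous of order $k$. Its coefficients are periodic
functions, given by explicit Fourier series, and it depends only on the tangent
cone of $\Delta$ along $F$. The lattice points may be counted with any weights
that are constant on open faces, such as those of \cite{KSW2} or \cite{BCGGM}.
Thus, compared with the main theorem of \cite{KSW2}, the polytope need be neither
simple nor integral, $nk$ derivatives are replaced by $k$, and the remainder is
local.

The proof has two ingredients. The first is an integration by parts which
descends from each face to its facets. On a face, the primitive that produces
$P_{k+1}$ from $P_k$ is replaced by the gradient of the Green operator of a flat
torus. The second, Proposition~\ref{convergence}, shows that the singular kernels
so obtained can be restricted from face to face, with bounds that do not depend
on how close the faces come to lattice points.

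In Section~\ref{sec:estimates} we show that for $k>n$ the kernels $Q_{F,k}$ are
$O\big(k^{n-1}(\ell/2\pi)^k\big)$, where $\ell$ is the length of the longest
primitive edge vector (Theorem~\ref{estimate}), and that there is no polytope for
which $\ell/2\pi$ can be lowered (Proposition~\ref{sharp}). For the standard
simplex, with derivatives measured as in \cite{BCGGM}, this gives the base
$\sqrt{2n}/2\pi$ where their expansion has $2^{n-2}/\pi$. In
Section~\ref{sec:Riemann} we extend the expansion of Riemann sums to every Sobolev
space $W^{k,p}$, $p<\infty$, that consists of continuous functions
(Theorem~\ref{Sobolev}). We also supply the operators of \cite{KSW2} with a local
remainder, and we show that the rationality of the facet directions cannot be
dropped.

The use of periodic Green functions in summation formulas goes back to M\"uller
\cite{Mu}; see also \cite{Fr,BK}. In those works one passes from a domain to its
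boundary, and the boundary terms keep their oscillating coefficients. For the
function $f\equiv1$ and solid angle weights, the descent along chains of faces,
combined with Gaussian smoothing, is the method of Diaz, Le and Robins \cite{DLR},
who describe its earlier history; see also \cite{MR}. Our series for $\mu_{F,0}$
are theirs in that case. For the cube, remainders containing derivatives of a
single order were studied by Lyness and McHugh \cite{LM}.

% -------------------------------------------------------------------------
\section{Periodic primitives in one and several dimensions}
% -------------------------------------------------------------------------
\label{sec:torus}

\subsection*{The classical recursion}

Up to sign, the functions $P_k$ are obtained from the Dirac comb by repeating one
operation: subtract the mean, and take the primitive of mean zero. Each
integration by parts then yields an interior term with one more derivative of $f$,
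and a boundary term. In higher dimensions the boundary term is an integral over a
facet against a periodic function, so the operation can be applied to it as well.
We therefore need a primitive on a torus of any dimension.

\subsection*{The Green operator of a torus}

Let $\Gamma$ be a lattice in a Euclidean space $L$ of dimension $d\geq1$, let
$\Gamma^*\subset L$ be the dual lattice, and let $T=L/\Gamma$. We write $|T|$ for
the volume of $T$ and $\overline\phi$ for the mean of a function $\phi$ on $T$.
Define an operator $\cG$ from functions to vector fields by
\begin{equation}\label{def G}
\cG 1=0,\qquad
\cG e^{2\pi i\la m,x\ra}=\frac{m}{2\pi i|m|^2}\,e^{2\pi i\la m,x\ra}
\quad\text{for } 0\neq m\in\Gamma^* .
\end{equation}
It is the gradient of the inverse of the Laplacian, and
\begin{equation}\label{div G}
\Div\cG\phi=\phi-\overline\phi,\qquad \overline{\cG\phi}=0 .
\end{equation}
The operator $\cG$ commutes with translations and is continuous on $C^\infty(T)$.
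By the Calder\'on--Zygmund inequality it is bounded from $W^{j-1,q}(T)$ to
$W^{j,q}(T)$ for $j\geq1$ and $1<q<\infty$.

For a function $g$ on $L$ put $g^\per=\sum_{\lambda\in\Gamma}g(\cdot+\lambda)$.
We smooth the Dirac comb by means of the Gaussian
$\eta^\eps(y)=\eps^{-d/2}e^{-\pi|y|^2/\eps}$. By Poisson summation,
\begin{equation}\label{theta}
\theta^\eps(x):=(\eta^\eps)^\per(x)
=\frac1{|T|}\sum_{m\in\Gamma^*}e^{-\pi\eps|m|^2+2\pi i\la m,x\ra}.
\end{equation}

When $d\geq2$, the limit of $\cG\theta^\eps$ as $\eps\to0$ is not integrable on a
hyperplane through the origin. Its normal component behaves much better.

\begin{Lemma}\label{green}
Let $H\subset L$ be a hyperplane spanned by vectors of $\Gamma$, with unit normal
$\nu$. Let $T'\subset T$ be the image of a translate $a+H$. Let $1<q<d/(d-1)$.
\begin{enumerate}
\item[(a)] For smooth $\phi$ we have $\|\cG\phi\|_{L^q(T)}\leq C\|\phi\|_{L^1(T)}$.
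Also, $\cG\theta^\eps$ converges in $L^q(T)$ as $\eps\to0$.
\item[(b)] For smooth $\phi$ we have
$\|\la\nu,\cG\phi\ra\|_{L^1(T')}\leq C\|\phi\|_{L^1(T)}$, with $C$ independent
of $a$.
\item[(c)] The restriction of $\la\nu,\cG\theta^\eps\ra$ to $T'$ converges in
$C^\infty(T')$ as $\eps\to0$.
\end{enumerate}
\end{Lemma}

If $d=1$ then $T'$ is a point. Here and below, a point has volume one, and every
function space on a point is the space of scalars.

\begin{proof}
Let $U$ be a compactly supported radial function on $L$ which is smooth away from
the origin and agrees near the origin with the fundamental solution of the
Laplacian. Its gradient $N$ satisfies
\[
|N(y)|\leq C|y|^{1-d},\qquad |\la\nu,N(y)\ra|\leq C\,|\la\nu,y\ra|\,|y|^{-d}.
\]
The field $N^\per$ is a gradient on $T$, and its divergence is the unit mass at
the origin plus a smooth function. Since $\cG\circ\Div$ is the identity on
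gradients, $\cG$ is convolution with a field $\gamma=N^\per+\gamma_0$ in which
$\gamma_0$ is smooth. In particular $\gamma\in L^q(T)$, which gives (a).

The integral of $|\la\nu,y\ra|\,|y|^{-d}$ over a hyperplane parallel to $H$, and
different from $H$, is finite. By scaling it is the same for all such hyperplanes.
The preimage in $L$ of a translate of $T'$ is a family of equally spaced parallel
hyperplanes whose spacing depends only on $H$ and $\Gamma$, so a bounded number of
them meet the support of $N$. Hence $\int_{T'}|\la\nu,\gamma(x-y)\ra|\,dx\leq C$
for all $y\notin T'$, with $C$ independent of $a$. Fubini's theorem gives (b).

For (c), write $\cG\theta^\eps=(N*\eta^\eps)^\per+\gamma_0*\theta^\eps$. The second
term converges in $C^\infty(T)$. The field $N*\eta^\eps$ is the gradient of a
smooth radial function, so its normal component vanishes on $H$. The other
hyperplanes in the preimage of $T'$ lie in $\{|y|\geq h\}$ for some $h>0$. Split
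$N$ into an integrable field supported in $\{|y|\leq h/2\}$ and a smooth field of
compact support. We see that on $\{|y|\geq h\}$ every derivative of
$N*\eta^\eps-N$ tends to zero uniformly, even after multiplication by any power of
$|y|$. Summing over the lattice gives (c).
\end{proof}

% -------------------------------------------------------------------------
\section{The solid angle decomposition of a weighted sum}
% -------------------------------------------------------------------------
\label{sec:decompose}

Let $\Lambda$ be any lattice in the Euclidean space $\R^n$. Since we shall need
cones as well as polytopes, we work with a \emph{polyhedron} $\Delta$, by which we
mean an $n$-dimensional intersection of finitely many closed half-spaces that has
at least one vertex. We assume that $\Delta$ is semi-rational with respect to
$\Lambda$. Faces are closed and non-empty, and $\Delta$ is one of them.

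For a face $F$, let $A_F$ be its affine hull, $L_F$ the parallel linear subspace,
and $c_F=\codim F$. Then $\Lambda_F=\Lambda\cap L_F$ is a lattice in $L_F$, and
\[
T_F=A_F/\Lambda_F
\]
is a flat torus. We identify functions on $T_F$ with periodic functions on $A_F$.
Integrals over $F$ and $T_F$ are taken with respect to Euclidean measure. We write
$F\lessdot E$ if $F$ is a facet of $E$. In this case $T_F$ is embedded in $T_E$
with codimension one, and $\nu_{E,F}\in L_E$ denotes the unit normal to $F$ that
points out of $E$. The \emph{tangent cone} of $\Delta$ along $F$ is the
intersection of the half-spaces of those facets of $\Delta$ that contain $F$. Its
faces correspond to the faces of $\Delta$ that contain $F$.

A \emph{weight} is a real function $w$ on the set of faces. It defines the
weighted sum
\[
\Sigma^w_\Delta f=\sum_{x\in\Delta\cap\Lambda}w(F_x)f(x),
\]
where $F_x$ is the smallest face containing $x$. The ordinary sum has $w\equiv1$,
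and the sum in \cite{KSW2} has $w(F)=2^{-c_F}$.

For faces $G\subseteq F$, let $\omega(G,F)$ be the solid angle of $F$ along $G$.
This is the fraction of a small ball in $A_F$, centered in the relative interior
of $G$, that lies in $F$. Because $\omega(G,G)=1$, the triangular system
\begin{equation}\label{def b}
\sum_{F\supseteq G}\omega(G,F)\,b_F=w(G)\qquad\text{for all faces } G
\end{equation}
has a unique solution. The number $b_G$ depends only on the tangent cone along $G$
and on the weights of its faces. (For $w\equiv1$ it is the exterior angle at $G$,
by a relation of McMullen \cite{Mc}. We shall not need this.)

If $A_F$ contains a lattice point $x_0$, let
$\theta_F^\eps(x)=\theta^\eps(x-x_0)$, where $\theta^\eps$ is the function
\eqref{theta} for the lattice $\Lambda_F$; for a vertex this means
$\theta^\eps_F=1$. If $A_F$ contains no lattice point, let $\theta^\eps_F=0$.

\begin{Proposition}\label{decomposition}
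If $f$ is continuous and compactly supported, then
\[
\Sigma^w_\Delta f=\lim_{\eps\to0}\ \sum_F b_F\int_F\theta_F^\eps\,f .
\]
\end{Proposition}

\begin{proof}
The integral $\int_F\theta^\eps_Ff$ is the sum of the terms
$\int_F\eta^\eps(x-y)f(x)\,dx$ over $y\in A_F\cap\Lambda$. The total contribution
of the points $y$ at distance more than one from the support of $f$ tends to zero.
Each of the finitely many remaining terms tends to $0$ if $y\notin F$, and to
$\omega(F_y,F)f(y)$ if $y\in F$. Now apply \eqref{def b}.
\end{proof}

We call a constant \emph{uniform} if it depends only on $\Lambda$, on the normal
fan of $\Delta$, on $w$, and on any index attached to it. Uniform constants do not
change when $\Delta$ is translated or dilated.

% -------------------------------------------------------------------------
\section{Periodic kernels associated to a polyhedron and its faces}
% -------------------------------------------------------------------------
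\label{sec:kernels}

A polynomial $p(\xi)$ on $\R^n$ defines a differential operator $p(\del)$ by
$p(\del)e^{\la\xi,x\ra}=p(\xi)e^{\la\xi,x\ra}$. We say that a function of $\xi$ is
\emph{normal} to $F$ if it depends only on the component of $\xi$ orthogonal to
$L_F$. A \emph{kernel of degree $j$} on $T_F$ is a homogeneous polynomial
$K(x,\xi)$ of degree $j$ in $\xi\in\R^n$ whose coefficients are functions or
vector fields on $T_F$. In the expression $K(x,\del)f$ the derivatives act on $f$
only.

Let $\cG_F$ be the operator \eqref{def G} of the torus $T_F$, with $\cG_F=0$ if
$F$ is a vertex. This operator, the divergence and the mean all act on kernels
coefficient by coefficient.

\subsection*{The recursion}

Fix $\eps>0$. For each face $F$ and each $j\geq0$ we define smooth kernels of
degree $j$ on $T_F$, proceeding by decreasing dimension of $F$. First we collect
what arrives from the larger faces:
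\begin{equation}\label{rec1}
\phi^\eps_{F,j}=\sum_{E\gtrdot F}\la\nu_{E,F},\Psi^\eps_{E,j}\ra\big|_{T_F},
\qquad
\Phi^\eps_{F,j}=
\begin{cases}\phi^\eps_{F,0}+b_F\theta^\eps_F & j=0,\\
\phi^\eps_{F,j}& j\geq1.\end{cases}
\end{equation}
For $F=\Delta$ the sum is empty. Then, starting from $Q^\eps_{F,0}=0$, we set
\begin{equation}\label{rec2}
\mu^\eps_{F,j}=\overline{\Phi^\eps_{F,j}},\qquad
\Psi^\eps_{F,j}=\cG_F\big(\Phi^\eps_{F,j}+Q^\eps_{F,j}\big),\qquad
Q^\eps_{F,j+1}=-\la\xi,\Psi^\eps_{F,j}\ra .
\end{equation}
The kernel $\Psi^\eps_{F,j}$ takes values in $L_F$ and the others are scalar. By
\eqref{div G}, both $\Psi^\eps_{F,j}$ and $Q^\eps_{F,j}$ have mean zero, and
\begin{equation}\label{div Psi}
\Div\Psi^\eps_{F,j}=\Phi^\eps_{F,j}+Q^\eps_{F,j}-\mu^\eps_{F,j}.
\end{equation}

\subsection*{Closed formulas}

Consider a chain of faces $\bfF=(F_0\gtrdot F_1\gtrdot\dots\gtrdot F_r=F)$, with
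$r\geq0$, such that $A_{F_0}$ contains a lattice point $x_0$. For
$m\in\Lambda_{F_0}^*$, let $m_s$ be the orthogonal projection of $m$ to $L_{F_s}$.
It belongs to $\Lambda_{F_s}^*$. Call $(\bfF,m)$ \emph{admissible} if $m_s\neq0$
for all $s<r$, and in that case put, for $x\in A_F$,
\[
\tau^\eps_{\bfF,m}(x,\xi)=\frac{b_{F_0}}{|T_{F_0}|}\,
e^{-\pi\eps|m|^2+2\pi i\la m,x-x_0\ra}
\prod_{s=0}^{r-1}\frac{\la m_s,\nu_{F_s,F_{s+1}}\ra}{2\pi i|m_s|^2+\la m_s,\xi\ra}.
\]

\begin{Lemma}\label{closed}
As formal power series in $\xi$,
\begin{align}
\sum_j\mu^\eps_{F,j}&=\sum_{(\bfF,m):\ m_r=0}\tau^\eps_{\bfF,m},\label{closed mu}\\
\sum_jQ^\eps_{F,j}&=-\sum_{(\bfF,m):\ m_r\neq0}
\frac{\la m_r,\xi\ra}{2\pi i|m_r|^2+\la m_r,\xi\ra}\ \tau^\eps_{\bfF,m},
\label{closed Q}
\end{align}
where the sums run over admissible pairs whose chain ends at $F$. The polynomials
$\mu^\eps_{F,j}$ are normal to $F$.
\end{Lemma}

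\begin{proof}
The non-zero $|m_s|$ are bounded below, so the Gaussian factor makes all these
series converge absolutely in each degree. Let $\Phi_F$ and $\Psi_F$ denote the
sums over $j$ of $\Phi^\eps_{F,j}$ and $\Psi^\eps_{F,j}$. Then \eqref{rec2} says
that $\Psi_F=\cG_F(\Phi_F-\la\xi,\Psi_F\ra)$. Solving this equation at a frequency
$m'\neq0$ of $T_F$, we get
\begin{equation}\label{multiplier}
\widehat\Psi_F(m')=\frac{m'}{2\pi i|m'|^2+\la m',\xi\ra}\,\widehat\Phi_F(m'),
\end{equation}
while $\widehat\Psi_F(0)=0$. As a function on $T_F$, the term
$\tau^\eps_{\bfF,m}$ has frequency $m_r$. Hence \eqref{theta}, \eqref{rec1} and
\eqref{multiplier} show, by induction on $c_F$, that $\Phi_F$ is the sum of
$\tau^\eps_{\bfF,m}$ over all admissible pairs ending at $F$. Taking the mean gives
\eqref{closed mu}, and \eqref{multiplier} gives \eqref{closed Q}.

If $m_r=0$, then $\la m_s,v\ra=\la m,v\ra=0$ for every $s$ and every $v\in L_F$.
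So each term of \eqref{closed mu} is normal to $F$.
\end{proof}

\subsection*{Removing the smoothing}

Fix $q=1+1/n$. Then $q<d/(d-1)$ for $1\leq d\leq n$.

\begin{Proposition}\label{convergence}
For every face $F$ the following limits exist as $\eps\to0$:
\begin{enumerate}
\item[(a)] $\phi^\eps_{F,0}\to\phi_{F,0}$ in $C^\infty(T_F)$;
\item[(b)] $\phi^\eps_{F,j}\to\phi_{F,j}$ in $W^{j-1,q}(T_F)$, for $j\geq1$;
\item[(c)] $\Psi^\eps_{F,j}\to\Psi_{F,j}$ in $W^{j,q}(T_F)$, for $j\geq0$.
\end{enumerate}
The norms of $\phi^\eps_{F,0}$ in $L^1(T_F)$, and of $\phi^\eps_{F,j}$ and
$\Psi^\eps_{F,j}$ in the spaces named in \textup{(b)} and \textup{(c)}, are bounded
by uniform constants $C_j$ that do not depend on $\eps$.
\end{Proposition}

\begin{proof}
We use induction on $c_F$. For $F=\Delta$, statements (a) and (b) are trivial.
Otherwise, let $E\gtrdot F$ and assume the proposition for $E$. We have
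\[
\Psi^\eps_{E,0}=b_E\,\cG_E\theta^\eps_E+\cG_E\phi^\eps_{E,0}.
\]
The second term converges in $C^\infty(T_E)$, and the normal component of the first
converges in $C^\infty(T_F)$ by Lemma~\ref{green}(c). This proves (a). The $L^1$
bound follows from Lemma~\ref{green}(b), since $\|\theta^\eps_E\|_{L^1}\leq1$.

For $j\geq1$, restriction is a bounded operator from $W^{j,q}(T_E)$ to
$W^{j-1,q}(T_F)$. By translation invariance its norm does not depend on the
position of $T_F$ in $T_E$. This proves (b), with its bound.

Statement (c) is trivial for a vertex. For any other face, the case $j=0$ follows
from (a), the $L^1$ bound, and Lemma~\ref{green}(a). If (c) holds for $j-1$, then
$\phi^\eps_{F,j}+Q^\eps_{F,j}$ converges, and is uniformly bounded, in
$W^{j-1,q}(T_F)$. Applying $\cG_F$ gives (c) for $j$.
\end{proof}

We may now define
\begin{equation}\label{limits}
\mu_{F,j}=\lim_{\eps\to0}\mu^\eps_{F,j}\quad(j\geq0),\qquad
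Q_{F,j}=\lim_{\eps\to0}Q^\eps_{F,j}\quad(j\geq1).
\end{equation}
The second limit exists in $W^{j-1,q}(T_F)$. If $j>\dim F$, this space embeds in
the continuous functions, so $Q_{F,j}$ and $\phi_{F,j}$ are continuous and are
bounded by a uniform constant $C_j$. The coefficients of $\mu_{F,j}$ are bounded
by a uniform constant $C_j$ for every $j$.

For example, if $\Lambda=\Z^n$ and $w(\Delta)=1$, then \eqref{closed Q} gives
\[
Q_{\Delta,k}(x,\xi)=\sum_{0\neq m\in\Z^n}
\Big(\frac{-\la m,\xi\ra}{2\pi i|m|^2}\Big)^k e^{2\pi i\la m,x\ra}.
\]
For $n=1$ this is $(-1)^{k-1}P_k(x)\,\xi^k$, as in \eqref{classical}.

% -------------------------------------------------------------------------
\section{Euler Maclaurin formula with remainder for semi-rational polyhedra}
% -------------------------------------------------------------------------
\label{sec:EM}

Let $f\in C^k_c(\R^n)$. For a kernel $K$ we abbreviate $\int_FK(x,\del)f(x)\,dx$
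to $\int_FKf$.

For $j<k$, the vector field $\Psi^\eps_{F,j}(x,\del)f$ on $A_F$ is of class $C^1$
and has compact support. By the product rule, \eqref{rec2} and \eqref{div Psi}, its
divergence is
\[
\big(\Div\Psi^\eps_{F,j}+\la\xi,\Psi^\eps_{F,j}\ra\big)(x,\del)f
=\big(\Phi^\eps_{F,j}-\mu^\eps_{F,j}+Q^\eps_{F,j}-Q^\eps_{F,j+1}\big)(x,\del)f .
\]
Apply the divergence theorem on $F$, and sum over $0\leq j<k_F$, where $k_F$ is any
integer between $1$ and $k$. The terms with $Q^\eps$ telescope, and we obtain
\begin{equation}\label{one face}
\sum_{j<k_F}\int_F\Phi^\eps_{F,j}f
=\sum_{j<k_F}\int_F\mu^\eps_{F,j}f+\int_FQ^\eps_{F,k_F}f
+\sum_{G\lessdot F}\ \sum_{j<k_F}\int_G\la\nu_{F,G},\Psi^\eps_{F,j}\ra f .
\end{equation}
This also holds for a vertex, where $\Phi^\eps_{F,j}=\mu^\eps_{F,j}$.

Now take $k_F=k$ for every $F$ and sum over the faces. By \eqref{rec1}, the
boundary terms add up to $\sum_G\sum_{j<k}\int_G\phi^\eps_{G,j}f$. They cancel all
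of the left hand side except for the terms with $\theta^\eps_F$. Thus
\[
\sum_Fb_F\int_F\theta^\eps_Ff
=\sum_F\sum_{j<k}\int_F\mu^\eps_{F,j}f+\sum_F\int_FQ^\eps_{F,k}f .
\]
Let $\eps\to0$. The left hand side tends to $\Sigma^w_\Delta f$ by
Proposition~\ref{decomposition}. On the right we may pass to the limit because
$Q^\eps_{F,k}$ converges in $L^1$ on compact subsets of $A_F$. Finally, the kernels
on $T_F$ were constructed from the affine hulls, the normals and the numbers $b_E$
of the faces $E\supseteq F$, and from nothing else. This establishes the main
theorem.

\begin{Theorem}\label{main}
Let $\Delta\subset\R^n$ be a semi-rational polyhedron with a weight $w$. For every
$k\geq1$ and every $f\in C_c^k(\R^n)$,
\[
\Sigma^w_\Delta f=\sum_F\ \sum_{j=0}^{k-1}\int_F\mu_{F,j}(\del)f(x)\,dx+R_k(f),
\]
where
\[
R_k(f)=\sum_{\dim F\geq1}\ \int_FQ_{F,k}(x,\del)f(x)\,dx
\]
and where $\mu_{F,j}$ and $Q_{F,k}$ are given by \eqref{closed mu},
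\eqref{closed Q} and \eqref{limits}.

The operator $\mu_{F,j}(\del)$ has constant coefficients, is homogeneous of order
$j$, and is normal to $F$. The operator $Q_{F,k}(x,\del)$ is homogeneous of order
$k$. Its coefficients are $\Lambda_F$-periodic, locally integrable and of mean
zero, and they are continuous if $k>\dim F$. Both operators depend only on the
tangent cone of $\Delta$ along $F$ and on the weights of its faces, and both are
equivariant under lattice translations of this cone.
\end{Theorem}

If $\Delta$ is a polytope, the theorem applies to any function that is $C^k$ near
$\Delta$, since nothing in the formula is evaluated outside $\Delta$.

\begin{Remark}
For $k<n$, no formula of this shape can have bounded kernels if $\Delta$ has an
interior lattice point of non-zero weight. Indeed, for a bump function of height
one and radius $\delta$ at that point, the right hand side would be
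$O(\delta^{n-k})$.
\end{Remark}

For Riemann sums it is natural to group the terms according to $j+c_F$. Suppose
that $k>n$, and take $k_F=k-c_F$ in \eqref{one face}. The boundary terms now add up
to $\sum_G\sum_{j\leq k-c_G}\int_G\phi^\eps_{G,j}f$, and those with $j=k-c_G$
survive the cancellation. Passing to the limit as before, we get a second form of
the formula.

\begin{Proposition}\label{graded}
Let $k>n$ and $f\in C^k_c(\R^n)$. Then
\[
\Sigma^w_\Delta f=\sum_F\ \sum_{j+c_F<k}\int_F\mu_{F,j}(\del)f
+\sum_F\int_F\Theta_{F,k-c_F}(x,\del)f ,
\]
where $\Theta_{F,j}=\phi_{F,j}+Q_{F,j}$. The kernels $\Theta_{F,k-c_F}$ are
periodic, continuous, bounded by a uniform constant $C_k$, and local in the sense
of Theorem~\ref{main}.
\end{Proposition}

% -------------------------------------------------------------------------
\section{Estimates on the remainder and Euler Maclaurin formulas
for entire functions and for polynomials}
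% -------------------------------------------------------------------------
\label{sec:estimates}

Each edge of $\Delta$, bounded or not, is parallel to a primitive vector of
$\Lambda$. Let $\ell$ be the greatest length of these primitive edge vectors. We
measure derivatives by
\[
|D^kf(x)|=\sup\big\{|\del_{v_1}\cdots\del_{v_k}f(x)|\ :\
v_1,\dots,v_k\in\R^n,\ |v_s|\leq1\big\}.
\]

\begin{Theorem}\label{estimate}
There is a uniform constant $C$ such that, for all $k>n$ and all
$f\in C^k_c(\R^n)$,
\[
|R_k(f)|\leq C\Big(\frac{\ell}{2\pi}\Big)^k
\sum_{\dim F\geq1}k^{c_F}\int_F|D^kf| .
\]
\end{Theorem}

\begin{proof}
Put $\rho=\ell/2\pi$. Every face $F$ has a vertex, so $L_F$ is spanned by
primitive edge vectors. A non-zero $m\in\Lambda_F^*$ pairs with one of them to a
non-zero integer. Hence $|m|\geq1/\ell$, and the multiplier in \eqref{def G} has
length at most $\rho$.

For a complex homogeneous polynomial $p$ of degree $j$, let $\|p\|$ be the infimum
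of $\sum_a|z_a|$ over all finite representations
\[
p(\xi)=\sum_az_a\la v_{a,1},\xi\ra\cdots\la v_{a,j},\xi\ra,
\qquad z_a\in\C,\quad v_{a,s}\in\R^n,\quad|v_{a,s}|\leq1 .
\]
For a vector valued polynomial $X$, define $\|X\|$ in the same way, with one more
factor $v_{a,0}$ of length at most one in each term. Then $\|\la\xi,X\ra\|$ and
$\|\la\nu,X\ra\|$ are at most $\|X\|$ for any unit vector $\nu$, and
\begin{equation}\label{duality}
|p(\del)f|\leq\|p\|\,|D^jf|,\qquad |p(\xi)|\leq\|p\|\,|\xi|^j\quad(\xi\in\C^n).
\end{equation}

For a kernel $K$ on $T_F$, let $[K]$ be the sum of the norms of its Fourier
coefficients. This does not depend on the choice of origin in $T_F$. It dominates
$\sup_x\|K(x,\cdot)\|$, it does not increase under restriction to the torus of a
smaller face, and $[\cG_FK]\leq\rho[K]$.

By Proposition~\ref{convergence}(c), the Fourier coefficients of $\Psi_{F,j}$ are
at most $C_j|m|^{-j}$. So $[\Psi_{F,j}]$ is finite for $j\geq n+1$, and
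$[\Psi_{F,n+1}]$ is bounded by a uniform constant. For $j\geq1$ the relations
\eqref{rec1} and \eqref{rec2} persist in the limit. Therefore the numbers
$y_{F,j}=\rho^{-j}[\Psi_{F,j}]$ satisfy
\[
y_{F,j}\leq y_{F,j-1}+\rho\sum_{E\gtrdot F}y_{E,j}\qquad(j\geq n+2).
\]
Induction on $c_F$ gives
\begin{equation}\label{Psi bound}
[\Psi_{F,j}]\leq C\,j^{c_F}\rho^j\qquad(j\geq n+1).
\end{equation}
Thus $\sup_x\|Q_{F,k}(x,\cdot)\|\leq Ck^{c_F}\rho^k$ for $k\geq n+2$. The case
$k=n+1$ is covered by the bound noted after \eqref{limits}. The theorem now follows
from \eqref{duality}.
\end{proof}

By \eqref{rec1} and \eqref{Psi bound} we also have
$\|\mu_{F,j}\|\leq C(j+1)^n(\ell/2\pi)^j$. In particular the series
\[
\mu_F(\xi)=\sum_{j\geq0}\mu_{F,j}(\xi)
\]
defines a holomorphic function on the ball $|\xi|<2\pi/\ell$ in $\C^n$. Letting
$k\to\infty$ in Theorem~\ref{main}, we obtain an exact formula.

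\begin{Corollary}\label{entire}
Let $\Delta$ be a semi-rational polytope. Let $f$ be a polynomial or, more
generally, a smooth function with $\sup_\Delta|D^kf|=O(\beta^k)$ for some
$\beta<2\pi/\ell$. Then
\[
\Sigma^w_\Delta f=\sum_F\sum_{j=0}^\infty\int_F\mu_{F,j}(\del)f ,
\]
and the series converges absolutely.
\end{Corollary}

\subsection*{The Berline--Vergne operators}

Let $v$ be a vertex of $\Delta$, let $\bfC$ be the tangent cone at $v$, and let
$u_1,\dots,u_N$ be the primitive vectors that point from $v$ along its edges. For
$F\ni v$, let $\bfC_F$ be the corresponding face of $\bfC$, with the weight $w(F)$.
Let $\Omega$ be the open cone of those $\xi\in\R^n$ for which $\la\xi,u_a\ra<0$ for
all $a$. For $\xi\in\Omega$ put
\[
Z_v(\xi)=\Sigma^w_{\bfC}\,e^{\la\xi,\cdot\ra},\qquad
J_{v,F}(\xi)=\int_{\bfC_F}e^{\la\xi,x-v\ra}dx .
\]
Partition $\bfC$ into relatively open simplicial cones, each generated by some of
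the $u_a$. This shows that $J_{v,F}$ is a rational function, homogeneous of degree
$-\dim F$, with poles only on the hyperplanes $u_a^\perp$. It also shows that
\begin{equation}\label{rational}
Z_v(\xi)=\frac{Y(\xi)}{\prod_a(1-e^{\la\xi,u_a\ra})},
\end{equation}
where $Y$ is a finite linear combination of exponentials $e^{\la\xi,x\ra}$ with
$x\in\Lambda$.

Let $\xi\in\Omega$, and let $\chi$ be a test function equal to one near the origin.
Apply Theorems~\ref{main} and \ref{estimate} to the cone $\bfC$ and the function
$\chi(x/R)e^{\la\xi,x\ra}$. Let $R\to\infty$, using the exponential decay on
$\bfC$, and then let $k\to\infty$. By locality the operators for $\bfC$ are those
for $\Delta$, so we get
\begin{equation}\label{cone}
e^{-\la\xi,v\ra}Z_v(\xi)=\sum_{F\ni v}\mu_F(\xi)\,J_{v,F}(\xi)
\end{equation}
whenever $|\xi|<2\pi/\ell$. By analytic continuation this is an identity of
meromorphic functions on the complex ball of that radius.

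Berline and Vergne attach to each face $F$ a function $\mu_F^{\rm BV}$ which is
analytic near $0$, is normal to $F$, and depends only on the tangent cone along
$F$. These functions satisfy \eqref{cone} for $w\equiv1$, with
$\mu_F^{\rm BV}/|T_F|$ in place of $\mu_F$. See \cite[Section 4]{BV1} for the
rational case and \cite{BV2} for the semi-rational case. The factor $|T_F|$ appears
because they normalize the measure on $F$ by the lattice.

\begin{Proposition}\label{BV}
If $w\equiv1$, then $\mu_F=\mu_F^{\rm BV}/|T_F|$ for every face $F$.
\end{Proposition}

\begin{proof}
Let $p_{F,j}$ be the part of degree $j$ of $\mu_F-\mu^{\rm BV}_F/|T_F|$, with
$p_{F,j}=0$ for $j<0$. Fix a vertex $v$ and an integer $s\geq0$. Subtract the two
identities \eqref{cone} and take the part of degree $s-n$. This gives
$\sum_{F\ni v}p_{F,s-c_F}J_{v,F}=0$ on $\Omega$. So the tempered distribution
\[
f\longmapsto\sum_{F\ni v}\int_{\bfC_F}p_{F,s-c_F}(\del)f ,
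\]
which is supported in $\bfC$, has zero Laplace transform and hence vanishes.

Suppose that $F\ni v$ is a maximal face with $p_{F,s-c_F}\neq0$. If $f$ is
supported close to a point in the relative interior of $\bfC_F$, then only $F$
contributes. Take $f$ to be the product of a function on $A_F$ with non-zero
integral and a function $g$ of the normal variables with
$(p_{F,s-c_F}(\del)g)(0)\neq0$. Since $p_{F,s-c_F}$ is normal to $F$, the
distribution does not vanish on $f$. This is a contradiction. Every face contains a
vertex, so the proposition follows.
\end{proof}

Thus \eqref{closed mu} is also a closed formula for the Berline--Vergne symbols,
and the proof of \eqref{intro formula} is complete.

\subsection*{Sharpness of the rate}

\begin{Proposition}\label{sharp}
Let $\Delta$ be a semi-rational polytope, and let $w\geq0$ with $w(\Delta)>0$.
Suppose that $\beta>0$ and that
\[
|R_k(f)|\leq C\beta^k\sup_\Delta|D^kf|
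\]
for all $k>n$ and all smooth $f$. Then $\beta\geq\ell/2\pi$.
\end{Proposition}

\begin{proof}
Choose the vertex $v$ and the numbering so that $u=u_1$ has length $\ell$. We first
locate a pole of $Z_v$. Let $x_0$ be a lattice point in the interior of $\bfC$.
Keeping only the points $x_0,x_0+u,x_0+2u,\dots$ in the sum, we find that
\[
(1-e^{\la\xi,u\ra})\,Z_v(\xi)\geq w(\Delta)\,e^{\la\xi,x_0\ra}\qquad(\xi\in\Omega).
\]
Let $\xi$ tend to a point $\xi_0\in u^\perp$ with $\la\xi_0,u_a\ra<0$ for all
$a>1$. By \eqref{rational} we get $Y(\xi_0)>0$. Now $Y$ is periodic under
$2\pi i\Lambda^*$ and $u$ is primitive, so $Y$ does not vanish identically on the
complex hyperplane $\la\xi,u\ra=2\pi i$. It is therefore non-zero on a dense open
subset of the purely imaginary points of that hyperplane. Hence there are real unit
vectors $\zeta$, arbitrarily close to $u/\ell$, with these two properties: the
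numbers $\la\zeta,v'\ra$ are distinct as $v'$ runs over the vertices of $\Delta$,
and the function $z\mapsto Z_v(z\zeta)$ has a pole at $z=2\pi i/\la\zeta,u\ra$.

Fix such a $\zeta$, and take $f(x)=e^{z\la\zeta,x\ra}$ with $1\leq z\leq2$. Brion's
formula \cite{Br,Ba} expresses the integral of an exponential over a polytope as the
sum of the contributions of its vertex cones:
$\int_Ff=\sum_{v'\in F}e^{z\la\zeta,v'\ra}J_{v',F}(z\zeta)$. So Theorem~\ref{main}
gives
\[
z^{-k}\big(R_k(f)-R_{k+1}(f)\big)=\sum_F\mu_{F,k}(\zeta)\int_Ff
=\sum_{v'}\sum_{d=0}^n\alpha_{v',d,k}\,z^{-d}e^{z\la\zeta,v'\ra},
\]
where $\alpha_{v',d,k}$ is the sum of $\mu_{F,k}(\zeta)J_{v',F}(\zeta)$ over the
$d$-dimensional faces $F\ni v'$. By hypothesis the left hand side is $O(\beta^k)$,
uniformly on $[1,2]$. The finitely many functions $z^{-d}e^{z\la\zeta,v'\ra}$ are
linearly independent on this interval. Hence $\alpha_{v,d,k}=O(\beta^k)$ for each
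$d$.

By \eqref{cone}, for small $z\neq0$ we have
\[
e^{-z\la\zeta,v\ra}Z_v(z\zeta)=\sum_{d=0}^n\sum_{k\geq0}\alpha_{v,d,k}\,z^{k-d}.
\]
The series converges for $0<|z|<1/\beta$, so the left hand side has no pole there.
Therefore $\beta\geq\la\zeta,u\ra/2\pi$. Let $\zeta$ tend to $u/\ell$.
\end{proof}

We do not claim that the powers $k^{c_F}$ in Theorem~\ref{estimate} are optimal.

% -------------------------------------------------------------------------
\section{Riemann sums and Euler Maclaurin formulas for Sobolev functions
and for simple integral polytopes}
% -------------------------------------------------------------------------
\label{sec:Riemann}

Let $\Delta$ be a semi-rational polytope and let $t\geq1$ be real. Give the face
$tF$ of $t\Delta$ the weight $w(F)$, and put
\[
S_t(f)=t^{-n}\,\Sigma^w_{t\Delta}f(\cdot/t),\qquad
a_s(t,f)=\sum_{c_F\leq s}\int_F\mu_{tF,s-c_F}(\del)f .
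\]
For $w\equiv1$, Proposition~\ref{BV} shows that $\sum_st^{-s}a_s(t,f)$ is the
asymptotic expansion of \cite{BV2}. A change of variables in Theorem~\ref{main}
gives, for every $k\geq1$ and $f\in C^k$,
\[
S_t(f)=\sum_F\sum_{j<k}t^{-j-c_F}\int_F\mu_{tF,j}(\del)f
+\sum_Ft^{-k-c_F}\int_FQ_{tF,k}(tx,\del)f .
\]
For $k>n$, Proposition~\ref{graded} gives
\begin{equation}\label{Riemann}
S_t(f)=\sum_{s<k}t^{-s}a_s(t,f)+t^{-k}\sum_F\int_F\Theta_{tF,k-c_F}(tx,\del)f .
\end{equation}
These are closed formulas of the kind sought in \cite{BV2}. Because our constants
are uniform, the coefficients and the kernels in \eqref{Riemann} are bounded
independently of $t$.

\subsection*{Sobolev functions}

Let $1\leq p<\infty$, and write $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}(\R^n)$.
This space embeds in the continuous functions exactly when
\begin{equation}\label{range}
kp>n\qquad\text{or}\qquad (k,p)=(n,1);
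\end{equation}
see \cite{AF}. In all other cases the value at a point is not a bounded functional,
so Riemann sums are not defined.

\begin{Theorem}\label{Sobolev}
Let $\Delta$ be a semi-rational polytope with a weight $w$, and assume
\eqref{range}. There is a constant $C$ such that, for all $f\in W^{k,p}(\R^n)$ and
all real $t\geq1$,
\[
\Big|S_t(f)-\sum_{s=0}^kt^{-s}a_s(t,f)\Big|\leq C\,t^{-k}\|f\|_{k,p}.
\]
For each fixed $f$ the left hand side is $o(t^{-k})$ as $t\to\infty$. The integrals
in $a_s(t,f)$ are integrals of traces.
\end{Theorem}

\begin{proof}
Let $E_t(f)$ be the expression inside the absolute value. In this proof constants
may depend on everything except $t$ and the functions.

We have the trace inequality $\int_F|g|\leq C\|g\|_{c_F,p}$. To see it, multiply
$g$ by a cutoff, integrate once along each of the $c_F$ normal coordinates, and use
H\"older's inequality. It follows that $|a_s(t,g)|\leq C\|g\|_{s,p}$. Together with
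\eqref{Riemann} at the order $K=\max(k,n)+1$, this gives, for smooth $g$,
\begin{equation}\label{smooth part}
|E_t(g)|\leq C\sum_{k<s\leq K}t^{-s}\|g\|_{s,p}.
\end{equation}
On the other hand, by \eqref{range} and scaling, every $g\in W^{k,p}$ satisfies
\[
|g(y)|\leq C\sum_{s\leq k}t^{n/p-s}\|D^sg\|_{L^p(B(y,1/t))}.
\]
Sum this over the $O(t^n)$ points $y\in\Delta\cap t^{-1}\Lambda$. The balls have
bounded overlap, so H\"older's inequality and the bound on $a_s$ give
\begin{equation}\label{rough part}
|E_t(g)|\leq C\sum_{s\leq k}t^{-s}\|g\|_{s,p}.
\end{equation}

Choose a test function $\kappa$ of integral one whose moments of orders
$1,\dots,k-1$ vanish, and let $f_t$ be the convolution of $f$ with
$t^n\kappa(t\,\cdot)$. Taylor's formula and Young's inequality give
\[
\|f-f_t\|_{s,p}\leq Ct^{s-k}\|f\|_{k,p}\quad(s\leq k),\qquad
\|f_t\|_{s,p}\leq Ct^{s-k}\|f\|_{k,p}\quad(k<s\leq K).
\]
Apply \eqref{smooth part} to $f_t$ and \eqref{rough part} to $f-f_t$. This proves
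the estimate. For a test function $g$, \eqref{smooth part} shows that
$t^kE_t(g)\to0$. Test functions are dense in $W^{k,p}$ and the functionals $t^kE_t$
are uniformly bounded, so $t^kE_t(f)\to0$ for every $f$.
\end{proof}

\subsection*{Simple integral polytopes}

Let $\Lambda=\Z^n$, let $\Delta$ be simple and integral, and let $w(F)=2^{-c_F}$.
Write the inequalities that define $\Delta$ using primitive integral normals, and
let $\Delta(h)$ be the polytope obtained by relaxing the $i$th inequality by $h_i$.
Karshon, Sternberg and Weitsman construct a power series $\bfM=\sum_s\bfM_s$ in the
operators $\del/\del h_i$, with $\bfM_s$ homogeneous of degree $s$, which depends
only on the normal fan. Let $\bfM^{[K]}$ be its truncation at degree $K$ in each
variable. By \cite[Theorem 2]{KSW2}, for $f\in C_c^{nK}(\R^n)$,
\begin{equation}\label{KSW}
\bigg|\,\Sigma^w_\Delta f-\bfM^{[K]}\int_{\Delta(h)}f\ \Big|_{h=0}\,\bigg|
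\leq C\max_{K\leq|\alpha|\leq nK}\|\del^\alpha f\|_{L^1(\R^n)}.
\end{equation}
Their expression for the remainder shows that $C$ depends only on $K$ and on the
normal fan.

\begin{Corollary}\label{simple}
Let $\Delta$ be a simple integral polytope and let $w(F)=2^{-c_F}$. For every $k>n$
and every $f$ that is $C^k$ near $\Delta$,
\[
\Sigma^w_\Delta f=\sum_{s<k}\bfM_s\int_{\Delta(h)}f\ \Big|_{h=0}
+\sum_F\int_F\Theta_{F,k-c_F}(x,\del)f .
\]
\end{Corollary}

\begin{proof}
By Proposition~\ref{graded} it is enough to show that
\begin{equation}\label{same}
\bfM_s\int_{\Delta(h)}f\ \Big|_{h=0}=a_s(1,f)\qquad\text{for } s<k .
\end{equation}
First let $f$ be a test function and let $t$ be a positive integer. Apply
\eqref{KSW}, with $K=k$, to $t\Delta$ and $f(\cdot/t)$. Since
$(t\Delta)(h)=t\,\Delta(h/t)$, we get
\[
S_t(f)=\sum_{s<k}t^{-s}\,\bfM_s\int_{\Delta(h)}f\ \Big|_{h=0}+O(t^{-k}).
\]
The tangent cone along $tF$ is a lattice translate of the tangent cone along $F$,
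so $a_s(t,f)=a_s(1,f)$. Comparison with \eqref{Riemann} gives \eqref{same}.

For small $h$, the barycentric subdivision of $\Delta(h)$ has a fixed combinatorial
type, and its vertices are affine functions of $h$. Pulling each simplex back to the
standard one, we see that the left hand side of \eqref{same} is defined and
continuous on the $C^k$ functions on a neighborhood of $\Delta$. So is the right
hand side, and the general case follows by approximation.
\end{proof}

\subsection*{Rational facet directions are necessary}

Theorems~\ref{main} and \ref{estimate} show that every semi-rational polytope
satisfies the hypothesis of our last result. So this hypothesis characterizes them.

\begin{Proposition}\label{necessary}
Let $\Delta$ be any $n$-dimensional convex polytope and let $k>n$. Suppose that for
each positive integer $t$ there are differential operators $D_{F,t}$ with constant
coefficients such that
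\[
\Big|\sum_{x\in t\Delta\cap\Lambda}f(x)-\sum_F\int_{tF}D_{F,t}f\Big|
\leq C\sum_F\int_{tF}|D^kf|
\]
for all test functions $f$, with $C$ independent of $t$. Then $\Delta$ is
semi-rational.
\end{Proposition}

\begin{proof}
Suppose that $F$ is a facet for which $L_F$ is not spanned by lattice vectors, and
let $\nu$ be its outward normal. Then $\la\nu,\Lambda\ra$ is dense in $\R$, so
$L_F+\Lambda$ is dense in $\R^n$. Choose a smooth $\chi\geq0$, supported in the unit
ball, with $\chi(0)=1$. For $\sigma\geq1$ put $f_y(x)=\chi((x-y)/\sigma)$ and
\[
g(y)=\sum_{x\in\Lambda,\ \la\nu,x-y\ra\leq0}f_y(x).
\]
The function $g$ is $\Lambda$-periodic. Its limits as $y\to0$ from the two sides of
$L_F$ differ by $\sum_{x\in\Lambda\cap L_F}\chi(x/\sigma)\geq1$. So there are
non-empty periodic open sets $U_+$ and $U_-$ such that $g(y_+)-g(y_-)\geq\frac12$
for all $y_\pm\in U_\pm$.

By density and the compactness of $\R^n/\Lambda$, every sufficiently large ball in
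any translate of $L_F$ meets both sets. Hence, for large $t$, there are points
$y_\pm\in tF\cap U_\pm$ at distance more than $\sigma$ from the hyperplanes of all
the other facets of $t\Delta$. The sum of $f_{y_\pm}$ over $t\Delta\cap\Lambda$ is
then $g(y_\pm)$. The integrals over the faces are the same for $f_{y_+}$ as for
$f_{y_-}$, by invariance under translation along $L_F$. The hypothesis therefore
gives $\frac12\leq C'\sigma^{n-k}$, with $C'$ independent of $\sigma$. This is false
for large $\sigma$.
\end{proof}

\end{document}
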